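\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\bx}{{\mathbf x}}
\newcommand{\Paths}{{\mathcal P}}
\newcommand{\Real}{{\mathbb R}}

\title{A short proof that the path integral series solves the wave equation with continuously-varying coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
George, Ketcheson and LeVeque expressed the solution of the one-dimensional wave
equation as a series of integrals over characteristic paths, grouped by the number of
reflections. We give a short proof of their theorem that this series converges to the
solution. When amplitudes are measured against a suitable exponential in time, each
reflection reduces them by at least one half, so the series is dominated by a geometric one.
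This single inequality yields convergence, existence, uniqueness and differentiability.
The proof also covers Lipschitz coefficients and discontinuous data.
We supplement it with a bound on the truncation error and an example.
\end{abstract}

\section{Introduction and problem setting}
\label{sec:intro}

This paper concerns the initial value problem for linear acoustics on the line,
\begin{equation}\label{acoustics}
\begin{split}
    (p/K)_t + u_x & = 0, \\
    (\rho u)_t + p_x & = 0.
\end{split}
\end{equation}
The unknowns are the pressure $p$ and the velocity $u$; the bulk modulus $K(x)$ and the
density $\rho(x)$ are given. Waves travel with speed $c=\sqrt{K/\rho}$ and are partly
reflected wherever the impedance $Z=\sqrt{K\rho}$ changes. If $Z$ varies continuously, the
signal received at one point has arrived along infinitely many zigzag paths.

George, Ketcheson and LeVeque \cite{GKL} wrote the contribution of the paths with $n$
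reflections as an $n$-fold integral. Their main result
\cite[Theorem 3]{GKL}\footnote{Statement numbers refer to the arXiv version.} says that, for
$C^1$ coefficients and any finite time, the sum of these integrals is the solution.
Their proof differentiates the multiple integrals, bounds the volume of the set of paths
with a given travel time, and majorizes two series and their four partial derivatives.
In this work we replace those estimates by the identity
$\int_0^\infty Qe^{-2Q\sigma}\,d\sigma=1/2$. No result of \cite{GKL} is used.

The tools are classical. Expansion in the number of reflections goes back to Bremmer
\cite{bremmer} for time-harmonic waves. Convergence of the time-domain version was studied
by Gray \cite{gray}; we have not seen the text of that paper, and we claim no priority for
the fact of convergence. The closest idea known to us is to treat the Bremmer series as a
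Neumann series that converges when the Laplace parameter is large, as de Hoop
\cite{dehoop} does in several dimensions. We use its time-domain counterpart, the exponential
weight of Bielecki \cite{bielecki}. Iterating integral equations along characteristics is
the standard approach to hyperbolic systems \cite[Chapter V]{CH}, and has an abstract form in
the Dyson--Phillips series \cite{phillips}. Our contribution is to arrange these ideas so that
one estimate proves the whole theorem. Section \ref{sec:conclusions} compares the routes.

The rest of this section fixes the hypotheses and recalls the series.

\subsection{The medium and the incident wave}

Throughout, $K$ and $\rho$ are positive Lipschitz functions on $\Real$, constant on each side
of the interval $I=[0,x_+]$. This includes the $C^1$ media of \cite{GKL}. Let $c_-,Z_-$ be the
values of $c,Z$ for $x\le0$, and put
\[
    C_G(x)=\sqrt{\frac{Z(x)}{Z_-}}, \qquad
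    r=\frac{C_G'}{C_G}=\frac{Z'}{2Z}, \qquad
    \tau(x)=\int_0^x\frac{dy}{c(y)}, \qquad
    d(x,y)=|\tau(x)-\tau(y)|.
\]
Thus $C_G$ is Green's amplification factor and $d$ is the travel time between two points.
The reflection coefficient $r$ is bounded and vanishes outside $I$. We fix $Q>0$ with $c|r|\le Q$.

The initial data are right-going:
\begin{equation}\label{data}
    p(x,0)=p_0(x), \qquad u(x,0)=p_0(x)/Z_-,
\end{equation}
where $p_0$ is a locally bounded Borel function that vanishes for $x\ge0$. The incident signal
\[
    f(s)=p_0(-c_-s)
\]
therefore vanishes for $s\le0$.

For $t<0$ the wave $p=Z_-u=p_0(x-c_-t)$ has not yet reached $I$, so it satisfies
\eqref{acoustics}. By a \emph{solution} we mean a locally bounded pair $(p,u)$ on $\Real^2$
that equals this wave for $t<0$ and satisfies \eqref{acoustics} in the sense of distributions.
Pairs that agree almost everywhere are identified. On $t\ge0$ this is the usual weak
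formulation of \eqref{acoustics}--\eqref{data}, because integration by parts over $t<0$
produces exactly the initial-data terms. In particular, every classical solution is included.

\subsection{The path integral series}

Consider a path that enters $I$ at $0$, turns at $x_1,\dots,x_n$, and ends at $x_{n+1}=x$.
The admissible turning points form the set
\[
    \Paths_n(x)=\{\bx\in I^n : x_{j+1}\le x_j \text{ for odd } j,\ \
                               x_{j+1}\ge x_j \text{ for even } j,\ \ 1\le j\le n\},
\]
and the travel time is
\[
    \ell(\bx;x)=\tau(x_1)+\sum_{j=1}^n d(x_j,x_{j+1})
               =2\sum_{j=1}^n(-1)^{j+1}\tau(x_j)+(-1)^n\tau(x).
\]
Define $v_0(x,t)=f(t-\tau(x))$ and, for $n\ge1$,
\begin{equation}\label{terms}
    v_n(x,t)=(-1)^{\lfloor n/2\rfloor}\int_{\Paths_n(x)} f\big(t-\ell(\bx;x)\big)
             \prod_{j=1}^n r(x_j)\,dx_j .
\end{equation}
The terms of the series are $w_n=C_Gv_n$. For $x\in I$, the functions $w_{2m+1}$ and $w_{2m}$
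are exactly those called $w^1_{2m+1}$ and $w^2_{2m}$ in \cite{GKL}. We allow all $x\in\Real$.

\section{Reflection as an integral operator}
\label{sec:operator}

In this section we write both the differential equation and the series in terms of one
operator. Introduce right- and left-going amplitudes $V=(a,b)$ by
\begin{equation}\label{ab}
    p=C_G\,(a+b), \qquad Zu=C_G\,(a-b).
\end{equation}
For $t<0$ the incident wave corresponds to $V_0=(v_0,0)$. Define
\begin{equation}\label{S}
    (SV)(x,t)=\left(-\int_{-\infty}^x r(y)\,b\big(y,t-d(x,y)\big)\,dy,\ \
                     \int_x^\infty r(y)\,a\big(y,t-d(x,y)\big)\,dy\right).
\end{equation}
Only values of $V$ with $y\in I$ enter these integrals.

\subsection{Integrating along characteristics}

\begin{lemma}\label{lem:equation}
Let $V$ be locally bounded and equal to $V_0$ for $t<0$. Then \eqref{ab} is a solution if
and only if $V=V_0+SV$ almost everywhere.
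\end{lemma}

\begin{proof}
Substitute \eqref{ab} into \eqref{acoustics}, using $K=cZ$, $\rho=Z/c$, $Z=Z_-C_G^2$ and
$C_G'=rC_G$. The system becomes
\[
    \frac{(a+b)_t}{c}+(a-b)_x=r(a-b), \qquad \frac{(a-b)_t}{c}+(a+b)_x=-r(a+b).
\]
Adding and subtracting gives $a_x+a_t/c=-rb$ and $b_x-b_t/c=-ra$; that is,
\begin{equation}\label{char}
\begin{split}
    \partial_x\big[a(x,s+\tau(x))\big] & = -r(x)\,b(x,s+\tau(x)), \\
    \partial_x\big[b(x,s-\tau(x))\big] & = -r(x)\,a(x,s-\tau(x)).
\end{split}
\end{equation}
Since $V=V_0$ at negative times, the first bracket equals $f(s)$ far to the left and the
second vanishes far to the right. Integrating from those ends gives $V=V_0+SV$.
Differentiating that equation gives back \eqref{char}.

These steps are also valid for weak solutions. By mollification, compactly supported
Lipschitz test functions may be used, and this class is preserved by multiplication by
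$C_G^{\pm1}$ and by the area-preserving shears $(x,s)\mapsto(x,s\pm\tau(x))$. For the
integration, a function of $(x,s)$ with zero weak $x$-derivative agrees almost everywhere
with a function of $s$.
\end{proof}

\subsection{Adding one reflection to a path}

\begin{lemma}\label{lem:iterates}
$S^nV_0$ equals $(v_n,0)$ for even $n$ and $(0,v_n)$ for odd $n$.
\end{lemma}

\begin{proof}
In \eqref{terms}, do the integral over the last turning point $y=x_n$ last. It runs over
$y\ge x$ if $n$ is odd and over $y\le x$ if $n$ is even. The earlier turning points range over
$\Paths_{n-1}(y)$, the last leg adds $d(x,y)$ to the travel time, and the sign
$(-1)^{\lfloor n/2\rfloor}$ changes exactly when $n$ is even. This is \eqref{S} applied to
the preceding term.
\end{proof}

\section{Summation over all paths}
\label{sec:sum}

\subsection{Convergence}

Write $|V|=\max(|a|,|b|)$ and fix a final time $t_*>0$. The next lemma is the only
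estimate needed for the main theorem.

\begin{lemma}\label{lem:half}
If $|V|\le Ne^{2Qt}$ on $I\times(-\infty,t_*]$, then $|SV|\le\frac12Ne^{2Qt}$ on
$\Real\times(-\infty,t_*]$.
\end{lemma}

\begin{proof}
In each integral in \eqref{S}, $y$ stays on one side of $x$, so we may substitute
$\sigma=d(x,y)$. Since $|r(y)\,dy|\le Q\,d\sigma$, the integral is at most
\[
    \int_0^\infty Q\,Ne^{2Q(t-\sigma)}\,d\sigma=\tfrac12Ne^{2Qt}. \qedhere
\]
\end{proof}

By Fubini's theorem, a null set meets almost every characteristic in a null set. Hence $S$
respects equality almost everywhere, and the lemma also holds with both bounds read almost
everywhere.

\begin{theorem}\label{main}
The series
\[
    p=\sum_{n=0}^\infty w_n, \qquad u=\frac1Z\sum_{n=0}^\infty(-1)^nw_n
\]
converge absolutely and uniformly on $\Real\times[0,t_*]$ for every $t_*$, and $(p,u)$ is
the unique solution of \eqref{acoustics}--\eqref{data}. If $K,\rho,p_0\in C^1(\Real)$, this
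solution is classical, and the series of first partial derivatives also converge uniformly.
\end{theorem}

\begin{proof}
\emph{Existence.} Let $M=\sup_{[0,t_*]}|f|$. On $I$ the pair $V_0$ vanishes for $t\le0$, so
$|V_0|\le Me^{2Qt}$ on $I\times(-\infty,t_*]$. Lemmas \ref{lem:iterates} and \ref{lem:half} give
\begin{equation}\label{geometric}
    |v_n(x,t)|\le 2^{-n}Me^{2Qt} \qquad (n\ge1,\ x\in\Real,\ t\le t_*).
\end{equation}
Thus $V=\sum_nS^nV_0$ converges absolutely and uniformly, and applying $S$ term by term
gives $V=V_0+SV$. For $t\le0$ the terms with $n\ge1$ vanish, because $\ell\ge0$ in
\eqref{terms}. By Lemma \ref{lem:equation}, the pair \eqref{ab} is a solution, and by Lemma
\ref{lem:iterates} it is the pair in the statement.

\emph{Uniqueness.} Let $D$ be the difference of the amplitudes of two solutions. It is locally
bounded and vanishes for $t<0$, so $|D|\le Ne^{2Qt}$ on $I\times(-\infty,t_*]$ for some $N$.
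Since $D=SD$, we have $|D|=|S^nD|\le2^{-n}Ne^{2Qt}$ almost everywhere on
$\Real\times(-\infty,t_*]$, for every $n\ge1$. Hence $D=0$.

\emph{Smoothness.} Let $K,\rho,p_0$ be $C^1$. Time enters \eqref{terms} only through $f$, so
$\partial_tv_n$ is the $n$th term for the signal $f'$, and \eqref{geometric} applies to it
with $f'$ in place of $f$. Both $v_n$ and $\partial_tv_n$ are continuous, because $S$ preserves
continuity. By \eqref{S} and Lemma \ref{lem:iterates}, the $x$-derivative of
$v_n(x,s+(-1)^n\tau(x))$ is the continuous function $-rv_{n-1}$, evaluated at the same point
(with $v_{-1}=0$). So $v_n\in C^1$ and
\[
    \partial_xv_n=-rv_{n-1}-(-1)^n\,\partial_tv_n/c .
\]
Both differentiated series therefore converge uniformly, and $p,u\in C^1$.
\end{proof}

This completes the proof of \cite[Theorem 3]{GKL}. Nothing below is needed for it.

\begin{remark}
Theorem \ref{main} applies directly to a step function. A uniformly convergent series can be
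differentiated term by term as a distribution, so taking $\partial_t$ of the step solution
gives, up to a constant factor, the series for a $\delta$-pulse.
\end{remark}

\subsection{Truncation error}

The bound \eqref{geometric} shows that keeping only $w_0,\dots,w_{n-1}$ leaves an error in $p$
of at most $2^{1-n}MC_G(x)e^{2Qt}$. Factorial decay, as in \cite[Lemma 4]{GKL}, follows from the
same substitution with polynomials in place of the exponential. This is the familiar
estimate for the Goursat problem.

\begin{theorem}\label{error}
Let $x\in I$, $t\le t_*$, $M=\sup_{[0,t_*]}|f|$, and set
\[
    \alpha=\frac{t+\tau(x)}2, \qquad \beta=\frac{t-\tau(x)}2, \qquad
    j=\lfloor n/2\rfloor, \qquad k=\lceil n/2\rceil .
\]
If $\beta<0$ then $w_n(x,t)=0$. Otherwise
\begin{equation}\label{factorial}
    |w_n(x,t)|\le MC_G(x)\,Q^n\frac{\alpha^j\beta^k}{j!\,k!}\le MC_G(x)\frac{(Qt)^n}{n!},
\end{equation}
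and consequently $\big|p-\sum_{i<n}w_i\big|\le MC_G(x)\,e^{Qt}(Qt)^n/n!$.
\end{theorem}

\begin{proof}
The first claim holds because $\ell(\bx;x)\ge\tau(x)$. The first inequality in
\eqref{factorial} is clear for $n=0$, and we proceed by induction on the bound for
$v_n=w_n/C_G$, using Lemma \ref{lem:iterates} and $\sigma=d(x,y)$. For odd $n$, the point
$(y,t-\sigma)$ in \eqref{S} has coordinates $(\alpha,\beta-\sigma)$, and only $\sigma\le\beta$
contributes. For even $n$ it has coordinates $(\alpha-\sigma,\beta)$, with
$\sigma\le\tau(x)\le\alpha$. Integration against $Q\,d\sigma$ thus supplies a factor $Q$ and
raises $k$ or $j$ by one, respectively. The second inequality follows from the binomial
theorem, since $\alpha+\beta=t$. Summing over the omitted terms gives the last claim.
\end{proof}

\subsection{An example}

Take $c=1$, $x_+=1$, $Z=e^{2\gamma x}$ on $I$ with $\gamma>0$, and a unit step for $p_0$.
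Then $M=1$ and we may take $Q=\gamma$. For $0<x<t$ and $t+x\le2$, formula \eqref{terms} gives
\[
    v_0=1, \qquad v_1=\gamma\,\frac{t-x}{2}, \qquad v_2=-\gamma^2x\,\frac{t-x}{2}.
\]
The first bound in \eqref{factorial} is attained for $n=0,1$, and it is asymptotically attained
for $n=2$ as $t\downarrow x$.

\begin{remark}
For odd $n$, \eqref{factorial} implies the bound in \cite{GKL}, which has $t+\tau(x)$ in place
of $t$ and $\max c\cdot\max|r|$ in place of $Q$. For even $n$ the arXiv version of \cite{GKL}
has $t-\tau(x)$ in place of $t$, and this needs correction. In the example it would give
$|v_0|+|v_2|\le\cosh(\gamma(t-x))$, which fails for small $t-x>0$. The failure persists after a
slight smoothing of $Z$ and $p_0$. It comes from the volume bound \cite[Lemma 3]{GKL} for even
$n$: the set $\{0\le x_2\le x_1\le1,\ 2(x_1-x_2)\le t\}$ has area $t/2-t^2/8$ for $t\le2$, and
this exceeds $t^2/2$ when $0<t<4/5$. As Theorem \ref{main} shows, the main result of \cite{GKL} is
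unaffected.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

We have shown that the path integral series is the Neumann series of the operator that adds
one reflection, and that this operator halves exponentially weighted amplitudes. The main
theorem of \cite{GKL} follows, together with uniqueness, under weaker assumptions on the
medium and the data. The argument omits a step from each of the other routes known to us:
\begin{itemize}
    \item Compared with \cite{GKL}, it needs no bound on the volume of a set of paths and no
        separate majorants for the differentiated series. Alternation of the turning points
        is used only to recognize the terms.
    \item The usual construction of $C^1$ solutions by successive approximation makes a second
        estimate, for the $x$-derivatives of the iterates. This differentiates the coupling
        coefficient $cr$, which is merely continuous in a $C^1$ medium. Here the time
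        derivative is the same series for another signal, and the $x$-derivative is read off
        from the equation.
    \item A Laplace-domain proof must transform the problem and then return to the time
        domain. A Dyson--Phillips proof needs the perturbation theorem for semigroups and a
        change of variables from reflection times to reflection points. Here the iterates of
        $S$ are already the integrals \eqref{terms}.
\end{itemize}

As noted in \cite{GKL}, the intuition that each reflection weakens a wave seems to require a
small reflection coefficient. Lemma \ref{lem:half} shows that the intuition is correct for
every bounded $r$, once each path is discounted by the time it takes.

\end{document}
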